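\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}

\title[Lagrangian three-planes]{Lagrangian three-planes and the Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be an irreducible holomorphic symplectic manifold of dimension $2n$, with Beauville--Bogomolov form $\left(,\right)$. A curve in $X$ gives a linear functional on $\rH^2(X,\bZ)$, and we use the form to regard its class as an element of $\rH^2(X,\bQ)$.

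Suppose that $X$ contains a copy of $\bP^n$, and let $\ell$ be the class of a line in it. Such subvarieties are the centers of Mukai flops. To recognize them in cohomology, one wants the value of $(\ell,\ell)$ and a formula for $[\bP^n]$. For deformations of Hilbert schemes of K3 surfaces, the following is known.
\begin{enumerate}
\item Both problems were solved for $n=2$ by Hassett and Tschinkel \cite{HT}, for $n=3$ by Harvey, Hassett and Tschinkel \cite{HHT}, and for $n=4$ by Bakker and Jorza \cite{BJ}.
\item Bakker \cite{Bakker} proved that $(\ell,\ell)=-(n+3)/2$ and that $2\ell$ is integral for all $n$, by wall-crossing for Bridgeland stability conditions.
\item Song \cite[\S 2.2]{Song} computed the projection of $[\bP^n]$ to the subring generated by $\rH^2(X,\bQ)$ and conjectured a formula for the class itself. Oberdieck \cite{Ob} proved it for primitive $\ell$, using Bakker's classification and derived autoequivalences of Hilbert schemes.
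\end{enumerate}
This note gives a short proof of the main theorem of \cite{HHT}.

\begin{theo}[Harvey--Hassett--Tschinkel] \label{theo:main}
Suppose that the K\"ahler manifold $X$ is deformation equivalent to $S^{[3]}$, for a K3 surface $S$, and that $\ell$ is the class of a line in a submanifold $\bP^3\subset X$. Then $(\ell,\ell)=-3$, the class $\rho=2\ell$ lies in $\rH^2(X,\bZ)$, and
$$[\bP^3]=\frac{1}{48}\left(\rho^3+\rho\, c_2(X)\right).$$
\end{theo}

The statement in the preprint of \cite{HHT} has $\rho^2c_2(X)$, which is of the wrong degree. The formula above is the one derived there in Section~7.

The original proof deforms the pair $(X,\bP^3)$, decomposes $\rH^*(X)$ under monodromy, and computes in the Lehn--Sorger model of the cohomology ring. This leads to an elliptic curve, whose Mordell--Weil group and integral points must then be found. We need none of these steps, and we use neither stability conditions nor derived categories. Our inputs are the lattice $\rH^2(X,\bZ)$, local Torelli, three Fujiki constants, and classical Hodge theory.

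The proof applies one principle twice: a primitive real $(p,p)$-class of Hodge--Riemann norm zero vanishes. The first application shows that $c_2(X)=\frac43\theta$, where $\theta$ is the dual of the Beauville--Bogomolov form. Restricting to $\bP^3$ gives $(\ell,\ell)=-3$. We claim no originality for this half. The proportionality is in \cite[Lemma 1.5]{Markman}, our proof of it is that of Beckmann and Song \cite[\S 2]{BS}, who follow an idea of Guan, and Bakker and Jorza \cite[\S 4]{BJ} already restrict $\theta$ to a Lagrangian plane.

The second application appears to be new. The difference of the two sides of the formula for $[\bP^3]$ has square zero, and it is annihilated by a $(1,1)$-class $\omega$ of positive square orthogonal to $\ell$. Although $\omega$ is not K\"ahler, it satisfies the Hodge--Riemann relations, so the difference vanishes.

Section~\ref{sect:cohomology} collects the standard facts that we use, and Section~\ref{sect:ring} derives two relations in the cohomology ring. Theorem~\ref{theo:main} is proved in Section~\ref{sect:proof}, apart from the Hodge--Riemann relations for $\omega$, which occupy Section~\ref{sect:signature}.

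\section{Cohomology of deformations of $S^{[3]}$} \label{sect:cohomology}

From now on $X$ is deformation equivalent to $S^{[3]}$. We write $c_i=c_i(X)$ and $q(f)=(f,f)$, and identify classes of top degree with their integrals. By \cite[\S\S 8--9]{Beauville},
\begin{equation} \label{eqn:lattice}
\rH^2(X,\bZ)\simeq \rH^2(S,\bZ)\oplus_{\perp}\bZ\delta,\qquad q(\delta)=-4,
\end{equation}
a lattice of rank $23$. The form $q$ is positive on K\"ahler classes and zero on $\rH^{2,0}$, and $\rH^{1,1}$ is the orthogonal complement of $\rH^{2,0}\oplus\rH^{0,2}$. We identify the cohomology ring of a small deformation $X'$ with that of $X$.

\begin{lemm} \label{lemm:torelli}
A polynomial on $\rH^2(X,\bC)$ that vanishes on $\rH^{2,0}(X')$ for every small deformation $X'$ is divisible by $q$.
\end{lemm}
\begin{proof}
By local Torelli \cite[Th\'eor\`eme 5]{Beauville}, the points $[\rH^{2,0}(X')]$ fill a nonempty open subset of the irreducible projective quadric $q=0$.
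\end{proof}

We use the well-known Fujiki relations
\begin{equation} \label{eqn:fujiki}
f^6=15\,q(f)^3,\qquad c_2f^4=108\,q(f)^2,\qquad c_2^2f^2=1200\,q(f),
\end{equation}
valid for all $f\in\rH^2(X,\bC)$.

\begin{rema}
We recall how the constants are found, as in \cite[\S 2]{BS}. The integrals of $e^f\td_X$ and $e^f\sqrt{\td_X}$ are polynomials in $q=q(f)$ \cite{Fujiki}. The first is $(q+4)(q+6)(q+8)/48$ by \cite[Lemma 5.1]{EGL}. This gives the first two relations, together with
$$(3c_2^2-c_4)f^2=3120\,q.$$
The second is a constant times the cube of a linear polynomial in $q$ by \cite{Nieper}. It begins with $(q^3+9q^2)/48$, so it equals $(q+3)^3/48$, and
$$(7c_2^2-4c_4)f^2=6480\,q.$$
Eliminating $c_4$ gives the third relation.
\end{rema}

\section{Two relations in the cohomology ring} \label{sect:ring}

Choose an orthonormal basis $e_1,\ldots,e_{23}$ of $\rH^2(X,\bC)$, write $f=\sum x_ie_i$, and set
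$$\theta=\sum e_i^2\in\rH^4(X,\bC),\qquad \Delta=\sum \partial^2/\partial x_i^2.$$
The class $\theta$ is the image of the tensor dual to $q$, so it is real and of type $(2,2)$. If $F$ is a homogeneous polynomial of degree $d$ in $f$, the product rule and Euler's identity give
\begin{equation} \label{eqn:laplace}
\Delta f^k=k(k-1)\,\theta f^{k-2},\qquad \Delta(qF)=(46+4d)F+q\,\Delta F.
\end{equation}
In particular, $\Delta q^2=100\,q$ and $\Delta q^3=162\,q^2$.

\begin{prop} \label{prop:c2}
We have $c_2=\frac43\theta$.
\end{prop}
\begin{proof}
Apply $\Delta$ to the first two relations in \eqref{eqn:fujiki}:
$$\theta f^4=81\,q(f)^2,\qquad \theta c_2f^2=900\,q(f).$$
Thus the real $(2,2)$-class $z=c_2-\frac43\theta$ satisfies $zf^4=0$ and $zc_2f^2=0$ for all $f$. Applying $\Delta$ to $zf^4=0$ gives $z\theta f^2=0$ as well, so $z^2f^2=0$.

Let $\kappa$ be a K\"ahler class. Differentiating $zf^4=0$ at $\kappa$ shows that $z\kappa^3$ pairs to zero with $\rH^2(X,\bC)$. Hence $z\kappa^3=0$, that is, $z$ is primitive. Since $z^2\kappa^2=0$, the Hodge--Riemann relations force $z=0$.
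\end{proof}

The second relation is a consequence of Verbitsky's relation $f^4=0$ for isotropic $f$ \cite{Verb}. We derive it directly.

\begin{prop} \label{prop:relation}
If $u,\omega\in\rH^2(X,\bC)$ satisfy $q(u)=-3$ and $(u,\omega)=0$, then
$$\omega\,(4u^3+uc_2)=0\quad\text{in }\rH^8(X,\bC).$$
\end{prop}
\begin{proof}
On a sixfold, the fourth power of a $(2,0)$-class is zero. By Lemma~\ref{lemm:torelli}, applied to each coordinate of $f^4$, there is a homogeneous quadratic map $B:\rH^2(X,\bC)\to\rH^8(X,\bC)$ with
$$f^4=q(f)B(f).$$
Applying $\Delta$, and using \eqref{eqn:laplace} and Proposition~\ref{prop:c2}, we get
$$9c_2f^2=54B(f)+q(f)\,\Delta B,$$
where $\Delta B$ is constant. Differentiate both identities at $u$ in the direction $\omega$. The derivative of $q$ is $2(u,\omega)=0$. If $b$ denotes the derivative of $B$, we obtain $4u^3\omega=-3b$ and $uc_2\omega=3b$.
\end{proof}

\section{Proof of the main theorem} \label{sect:proof}

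Let $h$ be the hyperplane class of $\bP^3$. There are no nonzero holomorphic two-forms on $\bP^3$, so it is Lagrangian and its normal bundle is $\Omega^1_{\bP^3}$. Therefore $c(\cT_X|_{\bP^3})=(1+h)^4(1-h)^4$, and
\begin{equation} \label{eqn:normal}
c_2|_{\bP^3}=-4h^2,\qquad [\bP^3]^2=c_3(\Omega^1_{\bP^3})=-4.
\end{equation}

By the definition of $\ell$, every $f\in\rH^2(X,\bC)$ restricts to $(f,\ell)h$. Hence
$$\theta|_{\bP^3}=\sum(e_i,\ell)^2h^2=(\ell,\ell)h^2.$$
Restricting Proposition~\ref{prop:c2} gives $-4=\frac43(\ell,\ell)$, so
$$(\ell,\ell)=-3.$$

The class $\ell$ lies in the dual of the lattice \eqref{eqn:lattice}, so $\ell=v+\frac m4\delta$ with $v\in\rH^2(S,\bZ)$ and $m\in\bZ$. Then $m^2/4=q(v)+3$ is an integer. Thus $m$ is even and $\rho=2\ell$ is integral.

It remains to identify $[\bP^3]$ with
$$\gamma=\frac1{48}(\rho^3+\rho c_2)=\frac1{24}(4\ell^3+\ell c_2).$$
The curve class $\ell$ is of type $(1,1)$, so $w=[\bP^3]-\gamma$ is a real class of type $(3,3)$. From $\ell|_{\bP^3}=-3h$, \eqref{eqn:normal} and \eqref{eqn:fujiki}, we compute
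\begin{align*}
[\bP^3]\,\gamma&=\frac{4\cdot(-27)+12}{24}=-4,\\
\gamma^2&=\frac{16\cdot15\cdot(-27)+8\cdot108\cdot9+1200\cdot(-3)}{24^2}=-4.
\end{align*}
Together with $[\bP^3]^2=-4$, this gives $w^2=0$.

The \emph{positive cone} is the connected component of
$$\{\omega\in\rH^{1,1}(X,\bR): q(\omega)>0\}$$
containing the K\"ahler classes. We prove the following in Section~\ref{sect:signature}.

\begin{prop} \label{prop:HR}
For every $\omega$ in the positive cone, the intersection form is negative definite on
$$K_\omega=\{x\in\rH^{3,3}(X,\bR):\omega x=0\}.$$
\end{prop}

Take a K\"ahler class $\kappa$, scaled so that $(\kappa,\ell)=3$, and put $\omega=\kappa+\ell$. This class lies in the positive cone, because
$$q(\kappa+s\ell)=q(\kappa)+3s(2-s)>0\qquad\text{for }0\le s\le1.$$
It also satisfies $(\omega,\ell)=0$. Hence $\omega|_{\bP^3}=0$, and so $\omega[\bP^3]=0$ by the projection formula. Proposition~\ref{prop:relation} gives $\omega\gamma=0$. Thus $w$ is an element of $K_\omega$ of square zero, and $w=0$. \qed

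\section{Signature analysis} \label{sect:signature}

We first show that hard Lefschetz on $\rH^4$ holds for every non-isotropic class. This is known from the work of Verbitsky \cite{Verb} and Looijenga--Lunts \cite{LL}. The direct argument below adapts the usual proof of the Fujiki relation.

\begin{lemm} \label{lemm:HL}
If $q(f)\ne0$, the bilinear form $(x,y)\mapsto f^2xy$ on $\rH^4(X,\bC)$ is nondegenerate.
\end{lemm}
\begin{proof}
Let $D(f)$ be its determinant in a fixed basis. This is a homogeneous polynomial in $f$, nonzero at K\"ahler classes by hard Lefschetz. Write $D=q^kR$ with $R$ not divisible by $q$. It suffices to show that $R$ is constant.

For a small deformation $X'$, let $t\in\bC^*$ act on $\rH^{r,s}(X')$ by $t^{r-s}$. This action preserves the cup product, the integral and $q$, and it has determinant one on $\rH^4$ by Hodge symmetry. It therefore preserves $D$, and hence $R$. For $\sigma\in\rH^{2,0}(X')$ we get $R(\sigma)=R(t^2\sigma)$, and letting $t\to0$ gives $R(\sigma)=R(0)$. If $R$ had positive degree, then $R(0)=0$ by homogeneity, and $q$ would divide $R$ by Lemma~\ref{lemm:torelli}.
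\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:HR}]
Since $\omega$ is of type $(1,1)$, the form $\omega^2xy$ makes $\rH^{2,2}$ orthogonal to the other Hodge components of $\rH^4$. By Lemma~\ref{lemm:HL}, it is therefore nondegenerate on $\rH^{2,2}(X,\bR)$. In other words, multiplication by $\omega$ embeds $\rH^{2,2}(X,\bR)$ in $\rH^{3,3}(X,\bR)$ as a subspace on which the intersection form is nondegenerate.

By Poincar\'e duality, the intersection form on $\rH^{3,3}(X,\bR)$ is nondegenerate, and the orthogonal complement of this subspace is $K_\omega$. So the spaces $K_\omega$ have constant dimension, vary continuously with $\omega$, and carry nondegenerate forms. Their signature is then constant on the positive cone, which is connected. When $\omega$ is K\"ahler, $K_\omega$ is the space of real primitive $(3,3)$-classes, and it is negative definite by the Hodge--Riemann relations.
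\end{proof}

\end{document}
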